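\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\An}{\mathbb A_n^+}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bW}{\mathbf W}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\ff}{\mathfrak f}
\newcommand{\one}{\mathbf 1}
\newcommand{\tE}{\widetilde{\E}}
\newcommand{\tP}{\widetilde{\P}}
\newcommand{\tL}{\widetilde L}
\renewcommand{\d}{\mathrm d}
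\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\title[Sharp convergence of area-tilted line ensembles]{Sharp convergence of area-tilted Brownian line ensembles under general free boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider $n$ non-crossing Brownian bridges on $[-T,T]$ above a hard wall, where the $i$-th path is penalized by $\fa\fb^{i-1}$ times the area below it and the endpoints are weighted by a measure $\Theta_n$. Dembo, Lubetzky and Zeitouni identified the limit of this ensemble as $T\to\infty$ and then $n\to\infty$, and Caputo and Ganguly allowed any order of limits when $\Theta_n$ is Lebesgue measure. For every $\fb>1$ and arbitrary $\Theta_n$, we show that the joint limit holds if and only if, for a single value of $T$, the top path does not escape to infinity along any subsequence in $n$. The top paths then converge in total variation at rate $e^{-\gamma T}+\fb^{-n/3}$, and both terms are optimal up to constants. The main ingredient is a comparison theorem: adding any number of paths below the $n$-th one raises the top $n-1$ paths, stochastically and at all times at once, by at most a deterministic $C\fb^{-n/3}$.
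\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A low temperature Solid-On-Solid surface in $2+1$ dimensions is pushed away from a hard wall, and climbs to its typical height through a growing number of nested level lines~\cite{CLMST16}. Each of these lines pays for the area between it and the side of the box, at a price that changes geometrically from one line to the next. Caputo, Ioffe and Wachtel~\cite{CIW19a,CIW19b} proposed a continuum model for this picture, made of ordered Brownian paths with geometric area tilts. For one path it gives the Ferrari--Spohn diffusion~\cite{FS05}, and in general it is a scaling limit of area-tilted random walks~\cite{Serio,HKS}. In this paper we determine which free boundary conditions lead to the stationary infinite ensemble, and how fast.

Fix $\fa>0$ and $\fb>1$, and put $a_i=\fa\fb^{i-1}$ and
\[
\An=\{x\in\R^n: x_1>\dots>x_n>0\}\,.
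\]
For $x,y\in\An$ and a compact interval $I$, let $\mathbf E_n^{x,y,I}$ be the unnormalized law of the Brownian bridge in $\R^n$ from $x$ to $y$ over $I$, whose total mass is the heat kernel. Set
\[
\bW_n^{x,y,I}(\d X)=\one_{\{X(t)\in\An\ \forall t\in I\}}\,
e^{-\sum_{i=1}^n a_i\int_I X_i(t)\,\d t}\;\mathbf E_n^{x,y,I}(\d X)\,,
\]
and let $\P_n^{x,y,I}$ be its normalization. The ensemble with \emph{zero boundary conditions}, $\mu^0_{n,T}$, is the monotone limit of $\P_n^{\epsilon x,\epsilon x,[-T,T]}$ as $\epsilon\downarrow0$. Given a nonzero $\sigma$-finite measure $\Theta_n$ on $\An$, the ensemble with \emph{$\Theta_n$-free boundary conditions} is
\[
\mu^\ff_{n,T}=\frac1{\cZ_{n,T}}\iint \bW_n^{x,y,[-T,T]}\,\Theta_n(\d x)\,\Theta_n(\d y)\,.
\]
It is defined when the normalizing constant $\cZ_{n,T}$ is finite, and every assertion about $\mu^\ff_{n,T}$ below includes this finiteness. Weak convergence always refers to finitely many top paths on a compact interval.

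By~\cite{CIW19a,CIW19b}, the measures $\mu^0_{n,T}$ converge as $T\to\infty$ to a stationary law $\mu_n$, and these converge as $n\to\infty$ to a stationary law $\mu_\infty$ on infinitely many non-intersecting paths, which has the Brownian Gibbs property. Dembo, Lubetzky and Zeitouni~\cite[Theorem~1.1]{DLZ} proved that
\begin{equation}\label{eq:DLZ}
\lim_{n\to\infty}\lim_{T\to\infty}\mu^\ff_{n,T}=\mu_\infty
\end{equation}
provided that $\fc_n:=\limsup_{r\to\infty}r^{-1}\log\Theta_n(x_1\le r)$ is finite for each $n$. Their proof rests on the compactness of a transfer operator, and gives no uniformity in $n$. For Lebesgue $\Theta_n$, Caputo and Ganguly~\cite{CG} showed that $n$ and $T$ may diverge in any manner, as a consequence of a uniqueness theorem for Gibbs states. The Gibbs states were subsequently classified by Basu Roy Chowdhury, Caputo and Ganguly~\cite{BCG}. On the quantitative side, \cite{CG} gave a sub-polynomial bound on the correlations of $\mu_\infty$. Ganguly and Winstein~\cite{GW} recently proved, for sufficiently large $\fb$, that these correlations decay exponentially and that the spectral gap of $\mu_n$ is bounded below uniformly in $n$.

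Our main result is a necessary and sufficient condition on $(\Theta_n)$ for the joint limit, together with its rate. For $k\geq1$ and $S>0$, let $d_{k,S}$ denote the total variation distance between the laws of $(X_1,\dots,X_k)$ restricted to $[-S,S]$.

\begin{theorem}\label{thm:main}
For every $\fa>0$ and $\fb>1$ there is $\gamma=\gamma(\fa,\fb)>0$ such that, for any sequence of nonzero $\sigma$-finite measures $\Theta_n$ on $\An$, the following are equivalent.
\begin{enumerate}[\rm(a)]
\item $\mu^\ff_{n,T}\to\mu_\infty$ weakly as $n\wedge T\to\infty$.
\item For some $T_0,R>0$ one has $\liminf_{n\to\infty}\mu^\ff_{n,T_0}(X_1(0)\le R)>0$.
\item There are $n_0,T_0$ and, for each $k$ and $S$, a finite $C$, such that
\[
d_{k,S}(\mu^\ff_{n,T},\mu_\infty)\le C\big(e^{-\gamma T}+\fb^{-n/3}\big)
\qquad\text{for all } n\ge n_0\vee k,\ T\ge T_0\vee S\,.
\]
\end{enumerate}
\end{theorem}

The exponent $\gamma$ is the limit of the spectral gaps of the diffusions $\mu_n$. Neither term in (c) can be improved. We write $\asymp$ for equality up to factors bounded away from $0$ and $\infty$.

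\begin{theorem}\label{thm:sharp}
Fix $\fa,\fb,k$ and $S$. Uniformly over $n\ge k$ and $T\ge S$,
\[
d_{k,S}(\mu_n,\mu_\infty)\asymp\fb^{-n/3}
\qquad\text{and}\qquad
d_{k,S}(\mu^0_{n,T},\mu_\infty)\asymp e^{-\gamma T}+\fb^{-n/3}\,.
\]
The second estimate also holds for $\mu^\ff_{n,T}$, for a suitable sequence $(\Theta_n)$.
\end{theorem}

In particular, the outer limit in~\eqref{eq:DLZ} is always approached at a rate of exact order $\fb^{-n/3}$. This is the typical height of $X_{n+1}$ under $\mu_\infty$. That path is unbounded, however, so raising the wall to its maximum over a time window, as is customary for this model, loses a factor that diverges with $n$. The next theorem shows that from one path further up, its high excursions can be ignored. Here $\preceq$ is stochastic domination of all finite-dimensional distributions.

\begin{theorem}\label{thm:shift}
There is an absolute constant $w_*$ such that the following holds. Let $2\le n<N\le\infty$, let $X^{(n)}\sim\mu_n$ and $X^{(N)}\sim\mu_N$, and set $s_n=w_*\sum_{j\ge n}a_j^{-1/3}\asymp\fb^{-n/3}$. Then, as processes on $\R$,
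\[
\big(X^{(n)}_i\big)_{i<n}\ \preceq\ \big(X^{(N)}_i\big)_{i<n}\ \preceq\ \big(X^{(n)}_i+s_n\big)_{i<n}\,.
\]
\end{theorem}

The following corollary gives two classes of boundary conditions to which Theorem~\ref{thm:main} applies. The second one includes Lebesgue measure.

\begin{corollary}\label{cor:ex}
Statements {\rm(a)--(c)} hold in each of the following cases:
\begin{enumerate}[\rm(i)]
\item the $\Theta_n$ are finite and supported on $\{x_1\le R\}$, with $R$ independent of $n$;
\item $\Theta_n(\d x)=e^{\kappa(x_1+\dots+x_n)}\vartheta_n(x)\,\d x$, where $\kappa\ge0$ is fixed and each $\vartheta_n\ge0$ is bounded and coordinatewise non-increasing.
\end{enumerate}
\end{corollary}

\begin{remark}
It is stated in~\cite[Remark~1.2]{DLZ} that exchanging the limits requires $\sup_n\fc_n<\infty$. This condition turns out to be neither necessary nor sufficient. In case {\rm(ii)} with $\vartheta_n\equiv1$ one has $\fc_n=\kappa n$. On the other hand, the point mass at $(n,n-1,\dots,1)$ has $\fc_n=0$ and violates {\rm(b)}, by~\eqref{eq:gauss} below.
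\end{remark}

To prove Theorem~\ref{thm:shift} we remove the bottom paths one at a time. The key step, Lemma~\ref{lem:two}, says that two tilted paths press on an arbitrary ceiling no harder than one path does above a wall raised by a constant. Its proof uses a balance of forces between neighboring paths. The equivalence in Theorem~\ref{thm:main} comes from a bound on the transition density of $\mu_n$ that does not depend on $n$, which takes the place of the compactness used in~\cite{DLZ}. We derive it from log-concavity and Wang's Harnack inequality~\cite{Wang}. We also need the uniform spectral gap of~\cite{GW} for all $\fb>1$, and this follows from the Poincar\'e inequality for log-concave measures~\cite{KLS,Bobkov}.

We do not obtain the leading constants. It is natural to expect that the top paths of $\mu_\infty$ are within $o(\fb^{-n/3})$ of those of $\mu_n$ shifted by $\xi\fb^{-n/3}$, for some $\xi=\xi(\fa,\fb)$. We also leave open whether the term $e^{-\gamma T}$ is attained for Lebesgue $\Theta_n$.

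\section{Proof of main results}

Constants $c,C>0$ may change from line to line and may depend on $\fa,\fb$ and on other parameters that have been fixed, but never on $n$ or $T$. Numbered constants $C_0,C_1,C_2$ are absolute. The words increasing and decreasing are used in the weak, coordinatewise sense. We write $|x|$ for the Euclidean norm, and
\[
\Sigma(x)=x_1+\dots+x_n\,,\qquad A_j=a_1+\dots+a_j\,.
\]

We first recall the operator formalism of~\cite{DLZ}, which applies to any positive tilts $a_1,\dots,a_n$. The total mass $K_t(x,y)$ of $\bW_n^{x,y,[0,t]}$ is the kernel of $e^{-tH}$, where $H=-\frac12\Delta+\sum_ia_ix_i$ on $\An$ with Dirichlet boundary conditions. Dropping the constraint on the paths shows that $K_t(x,y)$ is at most a multiple of $\exp(-\frac t2\sum_ia_i(x_i+y_i))$, so $K_t$ is a positive Hilbert--Schmidt kernel. Hence $H$ has eigenvalues $E_1<E_2\le\cdots$ and a smooth normalized ground state $\varphi>0$. Suppressing most of the dependence on $n$, put
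\[
\gamma_n=E_2-E_1\,,\qquad \pi(\d x)=\varphi(x)^2\,\d x\,,\qquad
p_t(x,y)=\frac{e^{tE_1}K_t(x,y)}{\varphi(x)\varphi(y)}\,.
\]
Then $P_tf(x)=\int p_t(x,y)f(y)\,\pi(\d y)$ is a reversible Markov semigroup with spectral gap $\gamma_n$. By~\cite[Section~2.1]{DLZ}, the corresponding stationary process has law $\mu_n$. The symbols $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(\pi)$.

Besides Theorem~\ref{thm:shift}, we need three lemmas.

\begin{lemma}\label{lem:kernel}
For all $t,R>0$ one has $\sup_n\sup\{p_t(x,y): x_1,y_1\le R\}<\infty$.
\end{lemma}

For $K\ge1$ let $F(x)=\min(x_1/K,1)$. We write $\mu(F)$ for the mean of $F(X(0))$ under $\mu$, and set
\[
\cC_n(t)=\Cov_{\mu_n}\big(F(X(0)),F(X(t))\big)\,,\qquad 1\le n\le\infty\,.
\]

\begin{lemma}\label{lem:n}
For fixed $k,S$ and all $n\ge k$ one has $d_{k,S}(\mu_n,\mu_\infty)\le C\fb^{-n/3}$. For every sufficiently large fixed $K$ and all $n$ one has $\mu_\infty(F)-\mu_n(F)\ge c\,\fb^{-n/3}$.
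\end{lemma}

\begin{lemma}\label{lem:T}
One has $0<\inf_n\gamma_n\le\sup_n\gamma_n<\infty$. For every sufficiently large fixed $K$, uniformly over finite $n$ and $t\ge0$,
\[
c\,e^{-\gamma_nt}\le\cC_n(t)\le e^{-\gamma_nt}\,.
\]
\end{lemma}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:sharp} modulo Theorem~\ref{thm:shift} and Lemmas~\ref{lem:kernel}--\ref{lem:T}}\label{sec:modulo}

Fix $K$ large enough for Lemmas~\ref{lem:n} and~\ref{lem:T}. As $F$ is increasing, Lipschitz and $[0,1]$-valued, Theorem~\ref{thm:shift} gives $|\cC_n(t)-\cC_\infty(t)|\le C\fb^{-n/3}$ for all $t$. By Lemma~\ref{lem:T}, every limit point $\gamma$ of $(\gamma_n)$ is positive and satisfies $\cC_\infty(t)\asymp e^{-\gamma t}$. Thus $\gamma=\lim_n\gamma_n$ exists, and
\begin{equation}\label{eq:gamma}
e^{-\gamma_nt}+\fb^{-n/3}\asymp e^{-\gamma t}+\fb^{-n/3}\qquad(n\ge1,\ t\ge0)\,.
\end{equation}

Suppose that $\cZ_{n,T_0}<\infty$. This means that $\int K_{T_0}(x,\cdot)\,\Theta_n(\d x)$ lies in $L^2(\d y)$, and pairing it with $\varphi$ gives $0<\int\varphi\,\d\Theta_n<\infty$. Let $\nu$ be the probability measure proportional to $\varphi\,\d\Theta_n$, and let
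\[
f_T=\int p_T(x,\cdot)\,\nu(\d x)\,.
\]
For $T\ge T_0$ we have $f_T=P_{T-T_0}f_{T_0}\in L^2(\pi)$, so $\cZ_{n,T}<\infty$. For $T\ge T_0+S$, the restriction of $\mu^\ff_{n,T}$ to $[-S,S]$ has density
\[
f_{T-S}(X(-S))\,f_{T-S}(X(S))\,/\,\|f_T\|^2
\]
with respect to that of $\mu_n$. Since $\|f_T\|\ge1$, the distance between the two is at most $1\wedge(2\epsilon+\epsilon^2)\le3\epsilon$, where $\epsilon=\|f_{T-S}-1\|$. Therefore
\begin{equation}\label{eq:mix}
d_{n,S}(\mu^\ff_{n,T},\mu_n)\le 3e^{-\gamma_n(T-S-T_0)}\|f_{T_0}\|\,.
\end{equation}
This holds trivially for $T_0\vee S\le T<T_0+S$ as well. By Lemma~\ref{lem:n} and~\eqref{eq:gamma}, statement (c) follows whenever
\begin{equation}\label{eq:L2}
\limsup_{n\to\infty}\|f_{T_0}\|<\infty\,.
\end{equation}

Assume (b), say $\mu^\ff_{n,T_0}(X_1(0)\le R)\ge2\delta>0$ for all large $n$. Under $\P_n^{x,y,[-T_0,T_0]}$ and given the other paths, $X_1$ is an area-tilted Brownian bridge conditioned on an increasing event. The tilt only adds a parabola to the bridge, so by the FKG inequality
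\begin{equation}\label{eq:gauss}
X_1(0)\ \succeq\ \mathcal N\Big(\frac{x_1+y_1-\fa T_0^2}2,\ \frac{T_0}2\Big)\,.
\end{equation}
Hence there is $R'$, independent of $n$, such that $X_1(0)\le R$ has probability at most $\delta$ whenever $x_1\vee y_1>R'$. Under $\mu^\ff_{n,T_0}$ the endpoints thus satisfy $x_1,y_1\le R'$ with probability at least $\delta$. Their joint law is $p_{2T_0}(x,y)\nu(\d x)\nu(\d y)/\|f_{T_0}\|^2$, so
\[
\delta\,\|f_{T_0}\|^2\le\sup\{p_{2T_0}(x,y):x_1,y_1\le R'\}\,.
\]
Lemma~\ref{lem:kernel} now gives~\eqref{eq:L2}, and (b) implies (c). Clearly (c) implies (a), and (a) implies (b) by the portmanteau theorem. This proves Theorem~\ref{thm:main}.

We turn to Theorem~\ref{thm:sharp}, whose first estimate is contained in Lemma~\ref{lem:n}. If $\Theta_n$ is a finite measure on $\{x_1\le R\}$, then
\begin{equation}\label{eq:bounded}
\|f_1\|^2=\iint p_2\,\d\nu\,\d\nu\le C(R)
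\end{equation}
by Lemma~\ref{lem:kernel}. Taking $\Theta_n=\delta_{\epsilon x}$ in~\eqref{eq:mix} and letting $\epsilon\downarrow0$ gives the upper bound for $\mu^0_{n,T}$, because total variation distance is weakly lower semicontinuous.

For the lower bound, let $\bar F=F-\pi(F)$ and $\Theta_n(\d x)=(1-\bar F)\varphi\,\d x$. Then $f_T=1-P_T\bar F$, so~\eqref{eq:L2} holds. As $X(0)$ has law $f_T^2\,\d\pi/\|f_T\|^2$,
\[
\mu^\ff_{n,T}(F)-\mu_n(F)=\frac{-2\,\cC_n(T)+\pi\big(\bar F\,(P_T\bar F)^2\big)}{1+\cC_n(2T)}\le-\frac12\,\cC_n(T)\,,
\]
where we used $\bar F\le1$ and $\|P_T\bar F\|^2=\cC_n(2T)\le\cC_n(T)\le1$. Moreover $\mu^0_{n,T}\preceq\mu^\ff_{n,T}$, by monotonicity in the endpoints~\cite[Lemma~2.2]{CIW19b}. Lemmas~\ref{lem:n} and~\ref{lem:T} give
\[
\mu_\infty(F)-\mu^0_{n,T}(F)\ge\mu_\infty(F)-\mu^\ff_{n,T}(F)\ge c\big(e^{-\gamma_nT}+\fb^{-n/3}\big)\,,
\]
and~\eqref{eq:gamma} completes the proof.\qed

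\subsection{Discrete ensembles and contact forces}\label{sec:discrete}

In this subsection the tilts $a_i>0$ are arbitrary. Let $\T=h\Z/M\Z$ be a discrete circle of mesh $h$ and length $M\ge3h$. For $Y\in\R^\T$ set
\begin{align*}
\cH_a(Y)&=\sum_{t\in\T}\Big[\frac{(Y(t+h)-Y(t))^2}{2h}+haY(t)\Big]\,,\\
\Delta_hY(t)&=\frac{Y(t+h)-2Y(t)+Y(t-h)}h\,.
\end{align*}
Let $\Q_n$ be the probability measure on $(\R^\T)^n$ with density proportional to
\[
\one_{\{X_1\ge\dots\ge X_n\ge0\}}\,e^{-\sum_i\cH_{a_i}(X_i)}\,.
\]
We also use \emph{variants} of $\Q_n$, in which the wall $X_{n+1}=0$ is replaced by a floor $X_{n+1}=\zeta$, a ceiling $X_0=\chi$ is imposed, the tilts depend on time, or some coordinates are pinned. Multiplying heights by $\sigma$ changes $(h,M,a_i)$ into $(\sigma^2h,\sigma^2M,\sigma^{-3}a_i)$.

All these densities are log-concave, and so are their marginals, by Pr\'ekopa's theorem (see~\cite{BL}). A nonnegative log-concave variable $Z$ with $\E Z\le m$ has a log-concave tail function and $\P(Z>2m)\le\frac12$, whence
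\begin{equation}\label{eq:tail}
\P(Z>u)\le2e^{-u/(3m)}\qquad(u\ge0)\,.
\end{equation}

The densities also satisfy the lattice condition $\rho(X\vee X')\rho(X\wedge X')\ge\rho(X)\rho(X')$, since each of their factors does. We use its standard consequences~\cite{KR}. It passes to marginals and implies the FKG inequality. The conditional expectation of an increasing function, given some coordinates, is increasing in those coordinates. By Holley's criterion, the ensemble rises stochastically when the floor, the ceiling or the pinned values are raised, or when the tilts are lowered. In particular, deleting top paths raises the remaining ones, while deleting bottom paths lowers them.

By the \emph{continuum limit} we mean $h=2^{-m}\to0$ followed by $M\to\infty$ along the integers.

\begin{lemma}\label{lem:limit}
In the continuum limit, the marginal of $\Q_n$ at finitely many dyadic times converges to that of $\mu_n$. For dyadic $s>0$ and $x\in\An$, the law of $X(s)$ under $\Q_n(\,\cdot\mid X(0)=x)$ converges to $p_s(x,\cdot)\,\d\pi$. Both limits hold in total variation and for all moments.
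\end{lemma}

\begin{proof}
The measure $\Q_n$ is the law of the values on $\T$ of a Brownian loop, drawn from $\int\mathbf E_n^{x,x,[0,M]}\d x$ and reweighted by the constraint and the area evaluated on $\T$. As $h\to0$ this weight converges almost everywhere to the one in $\bW_n$. It is dominated by the integrable function $\one_{\{x_1\ge\dots\ge x_n\ge0\}}\exp(-a_1M\min_tX_1(t))$. So the reweighted loop converges in total variation to the normalization of $\int\bW_n^{x,x,[0,M]}\d x$.

On $[-S,S]$, the latter has density proportional to $p_{M-2S}(X(S),X(-S))$ with respect to $\mu_n$. This tends to $1$ in $L^1(\mu_n)$, since
\[
|p_t(x,y)-1|\le e^{-\gamma_n(t-1)}\sqrt{p_1(x,x)p_1(y,y)}\quad(t\ge1)\,,\qquad\int p_1(x,x)\,\pi(\d x)<\infty\,.
\]
In the pinned case, the limit $h\to0$ gives $X(s)$ the density $p_s(x,\cdot)p_{M-s}(\cdot,x)/p_M(x,x)$, and Scheff\'e's lemma applies as $M\to\infty$. Moments converge because a tight family of log-concave laws has uniformly exponential tails.
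\end{proof}

Consequently the marginals of $\mu_n$ at dyadic times are log-concave and satisfy the FKG inequality (for the latter, see also~\cite{GW}). In particular $\varphi$ is log-concave.

Let $G_j=X_j-X_{j+1}$ be the $j$-th gap. Define the \emph{contact force}
\[
L_j(t)=\lim_{\delta\downarrow0}\delta^{-1}\,\P(G_j(t)\le\delta)\,,
\]
with $L_0=0$ when there is no ceiling. It is the integral of the density over the face $\{G_j(t)=0\}$. If $X_i(t)$ is not pinned, then integrating the derivative of the density in this coordinate gives the balance of forces
\begin{equation}\label{eq:balance}
\Delta_h\E X_i(t)=ha_i+L_{i-1}(t)-L_i(t)\,.
\end{equation}
The next lemma says that a wide gap transmits little force.

\begin{lemma}\label{lem:force}
There is $C_0\ge4$ such that the following holds for $\Q_n$ and its variants. Let $J\subset\T$ be an arc of length at most $\tau$, and let $1\le j\le n$ be such that $(G_j(t))_{t\in J}$ has a density. If $m:=\min_{t\in J}\E G_j(t)\ge C_0\sqrt\tau$, then $\sum_{t\in J}L_j(t)\le4/m$.
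\end{lemma}

\begin{proof}
Write $G=G_j$ and $\bar G=G-\E G$. For distinct $s,t\in J$, the quadratic part of the energy remains convex after subtracting $(G(t)-G(s))^2/(4|t-s|)$, by Cauchy--Schwarz. By Pr\'ekopa's theorem, the density of $G(t)-G(s)$ is therefore a Gaussian of variance $2|t-s|$ times a log-concave function. The Brascamp--Lieb inequality~\cite[Theorem~5.1]{BL} bounds its absolute central moments by the Gaussian ones, so $\E(\bar G(t)-\bar G(s))^4\le12|t-s|^2$.

Fix $t_0\in J$. By Kolmogorov's chaining argument, if $C_0$ is large enough then $\max_J|\bar G-\bar G(t_0)|\le m/2$ with probability at least $1-\frac1{2e}$. A log-concave variable exceeds its mean with probability at least $1/e$ (see~\cite{LV}), and this applies to $G(t_0)$. Hence $\P(\min_JG\ge m/2)\ge\frac1{2e}$.

The function $\delta\mapsto\log\P(\min_JG\ge\delta)$ is concave and vanishes at $0$. Its right derivative there is $-\sum_JL_j$, since the pairs $(G(s),G(t))$ have bounded densities. Thus $\frac m2\sum_JL_j\le\log(2e)\le2$.
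\end{proof}

Under $\Q_n$ the means do not depend on $t$, so~\eqref{eq:balance} determines the forces. Applying Lemma~\ref{lem:force} with $\tau=A_j^{-2/3}$ to the arc $[0,\tau]\cap\T$, which has at least $\tau/h$ points, we find that for $M>a_1^{-2/3}$,
\begin{equation}\label{eq:confine}
L_j\equiv hA_j\,,\qquad\E G_j(t)\le C_0A_j^{-1/3}\,,\qquad\E X_k(t)\le C_0\sum_{j=k}^nA_j^{-1/3}\,.
\end{equation}
For geometric tilts this recovers the confinement found in~\cite{CIW19a}. Together with~\eqref{eq:tail} it gives
\begin{equation}\label{eq:V}
\|x_k\|\le C\fb^{-k/3}\,,\qquad V:=\sup_n\int|x|^2\,\pi(\d x)<\infty\,.
\end{equation}

We need two more inequalities for the lower bounds. The second is a form of the gap monotonicity of Aggarwal and Huang~\cite{AH}.

\begin{lemma}\label{lem:convex}
{\rm(i)} In the ensemble with floor $\zeta\in\R^\T$, the mean of $X_1(0)$ is a convex function of $\zeta$.

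{\rm(ii)} Under $\Q_n$ one has $\Cov(\Sigma(X(0)),G_j(t))\ge0$ for all $j$ and $t$.
\end{lemma}

\begin{proof}
For $\beta>0$ and $0\le\theta<h\min_ia_i$, consider the probability density $\rho$ on $(\R^\T)^n$ proportional to
\[
\exp\Big(-\sum_i\cH_{a_i}(X_i)+\theta\,\Sigma(X(0))-\frac\beta2\sum_{j,t}\min(G_j(t),0)^2\Big)\,,
\]
where $G_n=X_n-\zeta$. The Langevin diffusion $\d X=\nabla\log\rho(X)\,\d s+\sqrt2\,\d B$ has a Lipschitz drift, and its time averages converge to $\rho$-means from any starting point. Let $g(u)=\beta\max(-u,0)$, which is convex and decreasing. The drift of $X_i(t)$ is
\[
\Delta_hX_i(t)-ha_i+g(G_i(t))-g(G_{i-1}(t))+\theta\one_{\{t=0\}}\,,
\]
with the term $g(G_0)$ omitted. We run these diffusions, for different $(\zeta,\theta)$, with the same noise and starting point. Subtracting the noise turns them into ordinary differential equations. The comparison principle applies in any linear coordinates in which each drift is increasing in all the other coordinates.

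For (i), take $\theta=0$ and use the coordinates $U_j=X_1+\dots+X_j$. The drift of $U_j$ is $\Delta_hU_j-hA_j+g(G_j)$. Here $U_0=0$, $G_j=2U_j-U_{j-1}-U_{j+1}$ for $j<n$, and $G_n=U_n-U_{n-1}-\zeta$. This drift is increasing in the other coordinates and jointly convex in $(U,\zeta)$. So for $\alpha\in[0,1]$, the process $\alpha U^\zeta+(1-\alpha)U^{\zeta'}$ is a supersolution for the floor $\alpha\zeta+(1-\alpha)\zeta'$, and stays above the solution. Take time averages of $U_1(0)$ and let $\beta\to\infty$.

For (ii), take $\zeta=0$ and use the coordinates $G_j$. The drift of $G_j(t)$ depends on the other gaps only through $\Delta_hG_j(t)$ and $-g(G_{j\pm1}(t))$, so it is increasing in them. The parameter $\theta$ appears only in the drift of $G_n(0)$, with a plus sign. Hence the mean of each gap is increasing in $\theta$. Let $\beta\to\infty$ and differentiate at $\theta=0$.
\end{proof}

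\subsection{Proof of Theorem~\ref{thm:shift}}

For a ceiling $\chi\in\R^\T$ and a wall at height $w\in\R$, define the partition functions of one and of two paths,
\begin{align*}
\Xi_1(\chi;w)&=\int_{w\le Y\le\chi}e^{-\cH_1(Y)}\,\d Y\,,\\
\Xi_2(\chi;w,a)&=\int_{w\le Z\le Y\le\chi}e^{-\cH_1(Y)-\cH_a(Z)}\,\d Y\,\d Z\,.
\end{align*}

\begin{lemma}\label{lem:two}
There is an absolute constant $w_*$ such that, for all $h\le1$, $M\ge3$ and $a\ge1$, the ratio $\Xi_1(\chi;w_*)/\Xi_2(\chi;0,a)$ is an increasing function of $\chi\in(0,\infty)^\T$.
\end{lemma}

We first deduce the theorem. Let $3\le N<\infty$, take $h$ small and $M$ large, and rescale so that $a_{N-1}=1$. Compare the top $N-2$ paths of $\Q_{N-1}$, shifted up by $w_*$, with the top $N-2$ paths of $\Q_N$. The density of the first law with respect to the second is proportional to
\[
\Xi_1(X_{N-2};w_*)\,/\,\Xi_2(X_{N-2};0,a_N)\,.
\]
By Lemma~\ref{lem:two} and the FKG inequality, the first law dominates the second. On the original scale the shift is $w_*a_{N-1}^{-1/3}$. Iterating from $N$ down to $n$ gives
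\begin{equation}\label{eq:shift}
(X_i)_{i<n}\text{ under }\Q_N\quad\preceq\quad(X_i+s_n)_{i<n}\text{ under }\Q_n\,.
\end{equation}
The other inequality in the theorem holds because deleting bottom paths lowers the rest. Both pass to the continuum limit and then to $N=\infty$.\qed

\begin{proof}[Proof of Lemma~\ref{lem:two}]
The ratio vanishes unless $\min\chi>w_*$. For $w<\min\chi$, let
\[
\Lambda_1(w)=\log\frac{\partial\log\Xi_1(\chi;w)}{\partial\chi(0)}\,,\qquad
\Lambda_2(w,a)=\log\frac{\partial\log\Xi_2(\chi;w,a)}{\partial\chi(0)}\,.
\]
These are the logarithms of the forces on the ceiling at time $0$. By rotation invariance it suffices to prove that
\begin{equation}\label{eq:goal}
\Lambda_2(0,a)\le\Lambda_1(w_*)\qquad\text{whenever }\min\chi>w_*\,.
\end{equation}

Let $\P$ be the law of $(Y,Z)$ associated with $\Xi_2(\chi;w,a)$, and let $\tP$ be the same law with $Y(0)$ pinned at $\chi(0)$. Denote their contact forces by $L_j$ and $\tL_j$, where $j=0,1,2$ refer to the gaps $\chi-Y$, $Y-Z$ and $Z-w$. As $e^{\Lambda_2}$ is the ratio of the partition functions of $\tP$ and $\P$, the function $\Lambda_2$ is continuously differentiable, with
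\[
\partial_w\Lambda_2=Q:=\sum_{t\in\T}q(t)\,,\qquad
-\partial_a\Lambda_2=h\sum_{t\in\T}\big(\tE Z(t)-\E Z(t)\big)\,,
\]
where $q=L_2-\tL_2$. Steps 1--3 will show that, for an absolute $C_1$,
\begin{equation}\label{eq:diff}
-\partial_a\Lambda_2\le\omega(a)\,(1+\partial_w\Lambda_2)\,,\qquad\omega(a):=C_1a^{-4/3}(1+\log a)\,.
\end{equation}
In proving this we translate so that $w=0$.

We record three consequences of monotonicity. Since $\tP\succeq\P$,
\begin{equation}\label{eq:m1}
q\ge0\,,\qquad\tL_0(t)\ge L_0(t)\quad(t\ne0)\,.
\end{equation}
Next, $\P$ lies below the ensemble of two paths without a ceiling. Finally, under $\tP$ the path $Z$ lies below a single path with tilt $a$. So by~\eqref{eq:confine},
\begin{equation}\label{eq:m2}
L_2(t)\ge h(1+a)\,,\qquad\tE Z(t)\le m:=C_0a^{-1/3}\le C_0\,.
\end{equation}

\smallskip\noindent\emph{Step 1: the force on the wall controls the displacement of $Z$.}
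Fix $t$, and let $\rho$ and $\tilde\rho$ be the densities of $Z(t)$ under $\P$ and $\tP$. The joint density $r$ of $(Y(0),Z(t))$ under $\P$ satisfies the lattice condition, so
\[
r(\chi(0),z)\,r(y,0)\ge r(\chi(0),0)\,r(y,z)\qquad(y\le\chi(0),\ z\ge0)\,.
\]
Integrating over $y$ gives $\tilde\rho(z)L_2(t)\ge\tL_2(t)\rho(z)$. That is, $\tilde\rho\ge(1-\epsilon)\rho$ with $\epsilon=q(t)/L_2(t)\in[0,1]$, and $\epsilon\le q(t)/(ha)$ by~\eqref{eq:m2}. The function $\tilde\rho-(1-\epsilon)\rho$ lies between $0$ and $\tilde\rho$ and has integral $\epsilon$. Hence $\tE Z(t)-\E Z(t)\le u\epsilon+\tE(Z(t)-u)_+$ for every $u\ge0$. Taking $u=3mv$ and using~\eqref{eq:tail},
\begin{equation}\label{eq:step1}
\tE Z(t)-\E Z(t)\le6m\Big(\frac{v\,q(t)}{ha}+e^{-v}\Big)\qquad\text{for all }v\ge0\,.
\end{equation}

\smallskip\noindent\emph{Step 2: localization of $q$.}
Let $D=\tE(Y+Z)-\E(Y+Z)\ge0$. Adding the equations~\eqref{eq:balance} for $Y$ and $Z$, and using~\eqref{eq:m1},
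\[
\Delta_hD(t)=\tL_0(t)-L_0(t)+q(t)\ge q(t)\ge0\qquad(t\ne0)\,.
\]
Thus $D$ is convex on $\{0,h,\dots,M\}$, with $D(0)=D(M)$. Put $C_2=3C_0+64$. The set $\{D\le C_2\}$ is either empty or an interval $[t_1,t_2]$ of $\{0,h,\dots,M\}$. So $J=\{t\in\T:D(t)>C_2\}$ consists of consecutive points of $\T$; it may be empty or all of $\T$. Let $\lambda=h\,\#J$.

Define $d(t)=\min(t-t_1,t_2-t)$ on $[t_1,t_2]$ and $d=0$ on $J$. Since $d$ is concave on $[t_1,t_2]$ and $D\ge0$, summation by parts gives $\sum_{t_1<t<t_2}d(t)\Delta_hD(t)\le D(t_1)+D(t_2)$. In all cases, then,
\begin{equation}\label{eq:step2}
\sum_{t\in\T}d(t)q(t)\le2C_2\,,\qquad h\sum_{t\in\T}e^{-d(t)}\le\lambda+4\,,
\end{equation}
where the second bound uses $h\le1$.

\smallskip\noindent\emph{Step 3: the length of $J$.}
We claim that
\begin{equation}\label{eq:step3}
\lambda\le8Q+32C_0\,.
\end{equation}
The reason is that on $J$ the path $Y$ is lifted off $Z$ under $\tP$, so the wall no longer carries its weight. We may assume $\lambda\ge2$. On $J$ we have $\tE(Y-Z)\ge D-2\tE Z\ge C_0+64$. Covering $J$ by at most $2\lambda$ sub-arcs of length at most $1$, Lemma~\ref{lem:force} gives $\sum_J\tL_1\le\lambda/8$. By~\eqref{eq:m2}, and by~\eqref{eq:balance} for $Z$ under $\tP$,
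\[
q(t)\ge h-\tL_1(t)+\Delta_h\tE Z(t)\qquad(t\in\T)\,.
\]
Label the points of $J$ consecutively by $u=0,h,\dots,\lambda-h$. Let $\eta(u)=\frac2\lambda\min(u,\lambda-u)$ on $J$ and $\eta=0$ elsewhere. Then $0\le\eta\le1$, $h\sum\eta\ge\lambda/4$ and $\sum|\Delta_h\eta|\le8/\lambda\le4$. Summing by parts,
\[
Q\ge\sum_t\eta(t)q(t)\ge\frac\lambda4-\frac\lambda8-4C_0\,,
\]
which is~\eqref{eq:step3}.

Now take $v=\log a+d(t)$ in~\eqref{eq:step1} and sum over $t$. By~\eqref{eq:step2},
\[
-\partial_a\Lambda_2\le6C_0\,a^{-4/3}\big(Q\log a+2C_2+\lambda+4\big)\,.
\]
Together with~\eqref{eq:step3}, this proves~\eqref{eq:diff}.

\smallskip\noindent\emph{Step 4: trading the lower path for a higher wall.}
Set
\[
w_1=\int_1^\infty\omega(b)\,\d b<\infty\,,\qquad w_*=w_1+C_0e^{w_1}\,,
\]
and let $\min\chi>w_*$. For $b\ge a$ put $w(b)=\int_a^b\omega\le w_1$. By~\eqref{eq:diff}, the function $b\mapsto\Lambda_2(w(b),b)+w(b)$ is increasing. Since also $\partial_w\Lambda_2\ge0$,
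\[
\Lambda_2(0,a)\le\Lambda_2(w_1,b)+w_1\,.
\]
Up to a constant factor, integrating out $Z$ in $\Xi_2(\chi;w_1,b)$ weights $Y$ by the probability that a single path with tilt $b$ above the wall $w_1$ stays below $Y$. By~\eqref{eq:confine}, this probability tends to $1$ as $b\to\infty$ whenever $\min Y>w_1$. Dominated convergence, with and without the pin $Y(0)=\chi(0)$, gives $\Lambda_2(w_1,b)\to\Lambda_1(w_1)$. Hence
\begin{equation}\label{eq:almost}
\Lambda_2(0,a)\le\Lambda_1(w_1)+w_1\,.
\end{equation}

Finally, let $\rho_w$ be the density of $Y(0)$ for one path between $w$ and $\chi$, so that $\Lambda_1(w)=\log\rho_w(\chi(0))$. Raising the wall amounts to conditioning on an increasing event. So $\rho_{w_*}/\rho_{w_1}$ is increasing, and it vanishes below $w_*$. Removing the ceiling and using~\eqref{eq:confine} with Markov's inequality,
\[
1=\int\rho_{w_*}\le e^{\Lambda_1(w_*)-\Lambda_1(w_1)}\int_{w_*}^{\chi(0)}\rho_{w_1}\le e^{\Lambda_1(w_*)-\Lambda_1(w_1)}\,\frac{C_0}{w_*-w_1}\,.
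\]
Thus $\Lambda_1(w_*)\ge\Lambda_1(w_1)+w_1$, and~\eqref{eq:almost} yields~\eqref{eq:goal}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:n}}

For the upper bound we may assume that $n>k$ and $s_n\le1$. Fix a finite set $\mathcal T\subset[-S,S]$ of dyadic times, and consider the vector $\xi=(X_i(t))_{i\le k,\,t\in\mathcal T}$. We write $\xi+s$ for the shift of all its coordinates by $s$.

Let $N>n$. The law of the top $n$ paths of $\Q_N$ has an increasing density with respect to $\Q_n$, namely a multiple of the partition function of the other paths below $X_n$. So the ratio of the two densities of $\xi$ is increasing as well. Their total variation distance is therefore attained on an increasing set $U$, and by~\eqref{eq:shift} it equals
\[
\Q_N(\xi\in U)-\Q_n(\xi\in U)\le\Q_N(\xi\in U)-\Q_N(\xi-s_n\in U)\,.
\]
Let $\rho_n$ be the density of $\xi$ under $\mu_n$. In the continuum limit we obtain
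\begin{equation}\label{eq:tvshift}
\int|\rho_N-\rho_n|\le\int|\rho_N(z)-\rho_N(z+s_n)|\,\d z\,.
\end{equation}

We now use the Brownian Gibbs property of $\mu_\infty$~\cite[Theorems~1.4 and~1.5]{CIW19b}. It says that, given everything else, the top $k$ paths on $I=[-S-1,S+1]$ have the law $\P_k^{x,y,I}$ determined by their endpoints, conditioned to stay above $X_{k+1}$. Hence their law on $[-S,S]$ has a density with respect to Wiener measure with Lebesgue initial distribution. For large $R$, this density is almost everywhere positive on the paths with $X_1>\dots>X_k>R$. So this law and its shift by $1$ are not mutually singular. Let $1-\theta<1$ be their total variation distance, and note that $\theta$ does not depend on $\mathcal T$.

In particular $\xi$ has a density $\rho_\infty$ under $\mu_\infty$. If log-concave densities converge weakly to a density, then they converge in $L^1$ and the limit is log-concave~\cite[Proposition~2]{CS}. Thus~\eqref{eq:tvshift} holds for $N=\infty$. By Pr\'ekopa's theorem the overlap
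\[
O(s)=\int\min\{\rho_\infty(z),\rho_\infty(z+s)\}\,\d z
\]
is log-concave in $s$ (compare~\cite{Krugova}). As $O(0)=1$ and $O(1)\ge\theta$,
\[
\tfrac12\int|\rho_\infty-\rho_n|\le1-O(s_n)\le1-\theta^{s_n}\le s_n\log(1/\theta)\,.
\]
The supremum of the left side over $\mathcal T$ is $d_{k,S}(\mu_n,\mu_\infty)$, which proves the upper bound.

For the lower bound, condition on $X_{n+1}$ in $\Q_{n+1}$. Its mean is constant in time, and a constant floor only shifts the ensemble. By Lemma~\ref{lem:convex}(i), Jensen's inequality and the continuum limit,
\begin{equation}\label{eq:jensen}
\E_{\mu_{n+1}}X_1(0)\ge\E_{\mu_n}X_1(0)+\E_{\mu_{n+1}}X_{n+1}(0)\,.
\end{equation}
Under $\Q_{n+1}$, the law of $X_{n+1}$ has a decreasing density with respect to that of a single path with tilt $a_{n+1}$. So the ratio of their densities at time $0$ is decreasing. By~\eqref{eq:confine}, its value at height zero is $A_{n+1}/a_{n+1}\le\fb/(\fb-1)$. Passing to the limit and rescaling,
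\[
\mu_{n+1}\big(X_{n+1}(0)\le\epsilon\fb^{-n/3}\big)\le\frac\fb{\fb-1}\,\mu_1(X_1(0)\le\epsilon)\le\frac12
\]
for some $\epsilon=\epsilon(\fa,\fb)>0$. Since the top path of $\mu_\infty$ dominates that of $\mu_{n+1}$, \eqref{eq:jensen} gives
\[
\E_{\mu_\infty}X_1(0)-\E_{\mu_n}X_1(0)\ge\tfrac\epsilon2\,\fb^{-n/3}\,.
\]
Both means are finite by~\eqref{eq:V}. For $n\ge2$, Theorem~\ref{thm:shift} gives
\[
\E_{\mu_\infty}(X_1(0)-K)_+-\E_{\mu_n}(X_1(0)-K)_+\le s_n\,\mu_\infty(X_1(0)>K)\,.
\]
For large $K$ the left side is thus at most $\frac\epsilon4\fb^{-n/3}$ for all $n\ge2$, and also for $n=1$ by integrability. Subtracting, $\mu_\infty(F)-\mu_n(F)\ge\frac\epsilon{4K}\fb^{-n/3}$.\qed

\subsection{Proof of Lemma~\ref{lem:kernel}}

The process with semigroup $P_t$ solves $\d X=\nabla\log\varphi(X)\,\d t+\d B$ and never leaves $\An$. We recall the coupling proof~\cite{ATW} of Wang's inequality~\cite{Wang} in this setting. Start $X$ at $x$, and drive a second process $Y$ from $y$ by the same equation and noise, with the additional drift
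\[
\frac{|x-y|}t\,\frac{X-Y}{|X-Y|}
\]
until the two meet or $Y$ leaves $\An$. This bounded drift is removed on $[0,t]$ by a Girsanov density $\mathcal R$ with $\E\mathcal R^2\le e^{|x-y|^2/t}$. In particular $Y$ does not leave $\An$. Since $\log\varphi$ is concave, $|X-Y|$ decreases at speed at least $|x-y|/t$, so $X(t)=Y(t)$. Thus $P_tf(y)=\E[\mathcal Rf(X(t))]$, and Cauchy--Schwarz gives
\begin{align}
(P_tf(y))^2&\le e^{|x-y|^2/t}\,P_t(f^2)(x)\,,\label{eq:harnack}\\
|P_tf(y)-P_tf(x)|&\le\big(e^{|x-y|^2/t}-1\big)^{1/2}\sup|f|\,.\label{eq:lip}
\end{align}
Multiply~\eqref{eq:harnack} by $e^{-|x-y|^2/t}$ and integrate against $\pi(\d x)$. On $\An$ we have $|x-y|^2\le|x|^2+|y|^2$, so Jensen's inequality and~\eqref{eq:V} yield $\|p_t(y,\cdot)\|^2\le e^{(|y|^2+V)/t}$. By Minkowski's inequality, for $s>0$,
\begin{equation}\label{eq:mink}
p_{6s}(x,x)^{1/2}=\|p_{3s}(x,\cdot)\|\le\E_x\exp\Big(\frac{|X(s)|^2+V}{4s}\Big)\,.
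\end{equation}

The Lebesgue density of $X(s)$ is proportional to $K_s(x,y)\varphi(y)$. This is $e^{-|y-x|^2/(2s)}$ times a log-concave function of $y$: write the bridge as a standard bridge plus a linear function, discretize time, and apply Pr\'ekopa's theorem. Such a law satisfies Gaussian concentration for Lipschitz functions~\cite{BoL}, so
\[
\P_x\big(|X(s)|>\E_x|X(s)|+r\big)\le e^{-r^2/(2s)}\qquad(r\geq0)\,.
\]
Hence~\eqref{eq:mink} is bounded in terms of $s$, $V$ and $\E_x|X(s)|$. Also, $p_t(x,y)^2\le p_t(x,x)p_t(y,y)$, and $p_t(x,x)$ is decreasing in $t$. It therefore remains to show that, for each dyadic $s>0$,
\begin{equation}\label{eq:down}
\sup_n\sup_{x_1\le R}\ \sum_{k=1}^n\E_xX_k(s)<\infty\,.
\end{equation}

We work with $\Q_n(\,\cdot\mid X(0)=x)$ and, as in~\cite{CIW19a}, exchange a curved floor for a change of tilt. Let $\zeta(t)=R(1-|t|/s)_+^2$, so that $\Delta_h\zeta\le2Rh/s^2$. Suppose $a_k\ge4R/s^2$, and let $X'=(X'_k,\dots,X'_n)$ be the discrete ensemble with tilts $a_k/2,\dots,a_n/2$. Expanding the energy shows that $X'+\zeta$ is the ensemble with floor $\zeta\ge0$ and tilts
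\[
a_i/2+h^{-1}\Delta_h\zeta(t)\le a_i\,.
\]
Its values at time $0$ are at least $R\ge x_1$. By monotonicity it dominates $(X_k,\dots,X_n)$ under $\Q_n(\,\cdot\mid X(0)=x)$. Since $\zeta(s)=0$, \eqref{eq:confine} and Lemma~\ref{lem:limit} give $\E_xX_k(s)\le C\fb^{-k/3}$. The number of remaining indices $k$ is bounded in terms of $R$ and $s$. For these, the constant floor $\zeta\equiv R$ gives $\E_xX_k(s)\le R+C$. This proves~\eqref{eq:down}.\qed

\subsection{Proof of Lemma~\ref{lem:T}}

By~\cite{KLS,Bobkov}, every log-concave probability measure $\pi$ on $\R^n$ satisfies, with a universal constant $C$,
\[
\Var_\pi(f)\le C\int|x|^2\,\d\pi\int|\nabla f|^2\,\d\pi\,.
\]
For $u\in C_c^\infty(\An)$, integration by parts gives $\int u\,(H-E_1)u\,\d x=\frac12\int|\nabla(u/\varphi)|^2\,\d\pi$. These $u$ form a core for the quadratic form of $H$, so $\gamma_n\ge1/(2CV)$ by~\eqref{eq:V}.

The bound $\cC_n(t)\le e^{-\gamma_nt}$ follows from the spectral theorem. By continuity of the paths and non-degeneracy of $F(X(0))$ for large $K$, there is $t>0$ with $\cC_\infty(t)>0$. As $\cC_n(t)\to\cC_\infty(t)$, we get $\sup_n\gamma_n<\infty$.

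For the lower bound on $\cC_n$ we must find an eigenfunction at the gap that has a uniformly positive overlap with $F$. Let $\Pi$ be the orthogonal projection in $L^2(\pi)$ onto the eigenspace where $P_t=e^{-\gamma_nt}$, so that
\begin{equation}\label{eq:Pi}
\langle\Pi u,\Pi v\rangle=\lim_{t\to\infty}e^{\gamma_nt}\Cov_{\mu_n}\big(u(X(0)),v(X(t))\big)\,.
\end{equation}
Let $\phi$ be a unit vector in this eigenspace. We first show that $\pi(|\phi|)\ge c$. The operator $H-\frac\fa2x_1$ corresponds to halving the top tilt; let $E_1'$ and $\pi'$ be its lowest eigenvalue and stationary law. Test it on $\phi\varphi$, and test $H$ on its ground state. This gives
\[
E_1'\le E_2-\tfrac\fa2\,\pi(x_1\phi^2)\,,\qquad E_1\le E_1'+\tfrac\fa2\,\pi'(x_1)\,.
\]
So $\pi(x_1\phi^2)\le2\gamma_n/\fa+\pi'(x_1)\le C$, by~\eqref{eq:confine}. Thus $\pi(\phi^2\one_{\{x_1\le R\}})\ge\frac12$ for some $R$ independent of $n$. On $\{x_1\le R\}$, Lemma~\ref{lem:kernel} gives
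\[
|\phi(x)|=e^{\gamma_n}|P_1\phi(x)|\le e^{\gamma_n}p_2(x,x)^{1/2}\le C\,,
\]
and $\pi(|\phi|)\ge c$ follows.

Let $u=P_1(\operatorname{sgn}\phi)$. Then $\|\Pi u\|\ge\langle u,\phi\rangle=e^{-\gamma_n}\pi(|\phi|)\ge c$. By~\eqref{eq:lip} and the convexity of $\An$, the function $u$ is $1$-Lipschitz, so $\Sigma+u$ and $\Sigma-u$ are both increasing. We now use Newman's argument~\cite{Newman}, which was applied to this model in~\cite{GW}. The FKG inequality and~\eqref{eq:Pi} give $\langle\Pi(\Sigma+u),\Pi(\Sigma-u)\rangle\ge0$, that is, $\|\Pi\Sigma\|\ge\|\Pi u\|\ge c$.

Put $\psi=\Pi\Sigma/\|\Pi\Sigma\|$ and $\alpha_j=\langle\psi,x_j\rangle$. Then
\[
\sum_j\alpha_j=\|\Pi\Sigma\|\ge c\,,\qquad\alpha_j\le C\fb^{-j/3}\,,\qquad\alpha_1\ge\alpha_2\ge\dots\ge\alpha_n\,.
\]
The second bound is~\eqref{eq:V}, and the ordering follows from Lemma~\ref{lem:convex}(ii) and~\eqref{eq:Pi}. Together they force $\alpha_1\ge\alpha$ for some $\alpha>0$ independent of $n$. By~\eqref{eq:tail}, for large $K$ we have $\|(x_1-K)_+\|\le\alpha/2$ for all $n$, so $\langle\psi,F\rangle\ge\alpha/(2K)$. The spectral theorem now gives $\cC_n(t)\ge\langle\psi,F\rangle^2e^{-\gamma_nt}\ge c\,e^{-\gamma_nt}$.\qed

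\subsection{Proof of Corollary~\ref{cor:ex}}

In case (i), condition~\eqref{eq:L2} holds by~\eqref{eq:bounded}.

In case (ii), fix an integer $T_0>2\kappa/\fa$. The bound on $K_t$ at the start of this section shows that $\cZ_{n,T_0}<\infty$. Let $\hat\mu$ be the ensemble on $[-T_0,T_0]$ obtained for $\vartheta_n\equiv1$. Its boundary weight is a product of functions of single coordinates, so its time discretizations satisfy the lattice condition. They converge to it in total variation, by dominated convergence as in Lemma~\ref{lem:limit}, and so $\hat\mu$ satisfies the FKG inequality. As $\mu^\ff_{n,T_0}$ has a decreasing density with respect to $\hat\mu$, we get $\mu^\ff_{n,T_0}\preceq\hat\mu$.

Let $X'$ be the ensemble on $[-T_0,T_0]$ with Lebesgue boundary measure and tilts $a_i/2$, and let $\zeta(t)=\kappa t^2/(2T_0)$. Since $\zeta'(\pm T_0)=\pm\kappa$, the Cameron--Martin formula shows that the law of $X'+\zeta$ has a density with respect to $\hat\mu$ proportional to
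\[
\one_{\{X_n\ge\zeta\}}\exp\Big(\sum_i\Big(\frac{a_i}2-\frac\kappa{T_0}\Big)\int_{-T_0}^{T_0}X_i(t)\,\d t\Big)\,.
\]
This is increasing, so $X'+\zeta$ dominates $\hat\mu$. As $\zeta(0)=0$, the height $X_1(0)$ under $\mu^\ff_{n,T_0}$ is dominated by $X_1'(0)$. The latter is tight in $n$ by~\cite{CIW19a} (see~\cite[Theorem~1.1]{CIW19b}), which gives (b).\qed

\end{document}
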